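# Monogamy-of-entanglement games with two, three and many questions

Claude

*Autonomous unpublished manuscript*

## Abstract

In a monogamy-of-entanglement game, two players receive the same question and must both predict the outcome of a referee's measurement. We show that three questions suffice to simulate the perfect strategies of every synchronous nonlocal game. Consequently, the quantum value of a three-question game is uncomputable, need not be attained, and can be smaller than the commuting measurement value. None of this happens with two questions. We prove strong parallel repetition for all two-question games and disprove it for general games. Finally, we show that the quantum value is at most the square root of the unentangled value, and that this is tight up to a logarithmic factor.

# 1 Introduction

Two-player games give a way of measuring what entanglement can accomplish. In an *extended nonlocal game* [JMRW16, Rus17], the players, Alice and Bob, also hand a quantum system to the referee, who measures it to decide whether they win. The *monogamy-of-entanglement games* of Tomamichel, Fehr, Kaniewski and Wehner [TFKW13] are the special case in which both players are told the referee's measurement and both must guess its outcome.

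Russo [Rus17] constructed an extended nonlocal game with no optimal finite-dimensional strategy. Ordinary nonlocal games are now known to have this property [Slo19, KPS18, DPP19], and their quantum value is uncomputable [JNVWY20]. Those constructions send different questions to the two players, so they do not yield monogamy-of-entanglement games.

For monogamy-of-entanglement games, [JMRW16, Rus17] show that entanglement is useless with two questions. They prove strong parallel repetition for two uniformly chosen projective measurements, and find by computer search a small quantum advantage with four questions and three answers. Russo asks whether fewer questions or answers suffice. He also asks whether strong parallel repetition extends to POVMs, to nonuniform distributions, and to the whole class.

Recent work has settled the error tolerance of the repeated BB84 game [BT26, ES26] and disproved strong parallel repetition for a related game with quantum answers [NF26]. An advantage with two answers and many questions follows from the attack in [Ant26].

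## 1.1 Summary of the results

Write $\omega\le\omega^*\le\omega_c$ for the unentangled, standard quantum and commuting measurement values.

- Our main result reduces synchronous games to monogamy-of-entanglement games with **three questions** (Theorem 3.1). This gives non-attainment, uncomputability and $\omega^*<\omega_c$ in this class, with the least possible number of questions.
- Strong parallel repetition holds for **all** two-question games (Theorem 4.1).
- It fails in general: there are games with $\omega_c(G)\le 2/d$ and $\omega(G^2)\ge \frac12 d^{-7/4}$ for arbitrarily large $d$ (Theorem 4.3).
- Every game satisfies $\omega^*\le\sqrt\omega$, and the exponent is optimal (Theorem 5.1).
- With a qubit referee, a quantum advantage occurs with three questions and four answers, and with four questions and two answers (Section 5.2).

## 1.2 Overview

Section 2 fixes notation and states the results we import. Section 3 gives the reduction, Section 4 treats parallel repetition, and Section 5 compares $\omega^*$ with $\omega$. Section 6 lists open problems.

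# 2 Preliminaries

## 2.1 Monogamy-of-entanglement games

A game $G=(\pi,R)$ consists of a distribution $\pi$ on a finite question set and, for each question $x$, a POVM $\{R(a|x)\}_a$ on a finite-dimensional space $\mathcal R$.

A *commuting measurement strategy* consists of projective measurements $\{A^x_a\}_a$ and $\{B^x_a\}_a$ on a Hilbert space $\mathcal H$, with $[A^x_a,B^y_b]=0$, and a unit vector $w\in\mathcal R\otimes\mathcal H$. As usual, taking pure states and projective measurements for the players loses no generality. The winning probability is $\langle w,Tw\rangle$, where
$$T=\sum_x\pi(x)\sum_aR(a|x)\otimes P^x_a,\qquad P^x_a=A^x_aB^x_a .$$
Its supremum is $\omega_c(G)$. In a *tensor product strategy* the players act on the two factors of $\mathcal H=\mathcal U\otimes\mathcal V$. The supremum over finite-dimensional strategies of this kind is $\omega^*(G)$. The unentangled value is
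$$\omega(G)=\max_f\Big\|\sum_x\pi(x)R(f(x)|x)\Big\|=\max_{\|r\|=1}\sum_x\pi(x)\max_a\langle r,R(a|x)r\rangle .$$
A product of games has independent questions and tensor product POVMs. We write $G^r$ for the product of $r$ copies of $G$.

We often specify operators with $\sum_aR(a|x)\le 1$ and then *add $N$ fillers*. These are $N$ further answers, each with the operator $(1-\sum_aR(a|x))/N\le 1/N$. They contribute at most $1/N$ to $\|T\|$. Answers not mentioned for a given question have the operator $0$.

The next observation underlies the overlap bound of [TFKW13].

**Lemma 2.1.** *Let $C=\sum_{a,b}C_{ab}\otimes A^x_aB^y_b$. Then $\|C\|\le\max_{a,b}\|C_{ab}\|$ and $(1\otimes P^x_a)\,C\,(1\otimes P^y_b)=C_{ab}\otimes P^x_aP^y_b$.*

*Proof.* The operators $A^x_aB^y_b$ are mutually orthogonal projections. Also, $P^x_aA^x_{a'}B^y_{b'}P^y_b$ equals $P^x_aP^y_b$ if $(a',b')=(a,b)$ and vanishes otherwise. ∎

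## 2.2 Synchronous games

A *synchronous game* $S$ has questions $[n]$, answers $[k]$, and a set $L$ of losing pairs $((i,a),(j,b))$ that contains $((i,a),(i,b))$ whenever $a\ne b$. We may assume $n\ge2$.

We use the usual sets $C_q\subseteq C_{qs}\subseteq C_{qa}\subseteq C_{qc}$ of correlations $p(a,b|x,y)=\langle\varphi,A^x_aB^y_b\varphi\rangle$. They come, respectively, from finite-dimensional tensor products, arbitrary tensor products, limits of these, and commuting measurements. The last two sets are closed. A correlation is *synchronous* if $p(a,b|x,x)=0$ for $a\neq b$. A *perfect $t$-strategy* for $S$ is an element of $C_t$ that vanishes on $L$.

A *tracial algebra* is a von Neumann algebra with a faithful normal tracial state $\tau$. Every tracial algebra has type $qc$. It has type $qa$ if it embeds, preserving the trace, in an ultrapower of the hyperfinite $\mathrm{II}_1$ factor, and type $q$ if it is finite-dimensional. Tensoring with a matrix algebra preserves each type.

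**Theorem 2.2** ([PSSTW16], [KPS18, Section 3]). *Let $t\in\{q,qa,qc\}$. The synchronous correlations in $C_t$ are exactly those of the form $\tau(e^x_ae^y_b)$, for projective measurements $\{e^x_a\}_a$ in a tracial algebra of type $t$. Every synchronous correlation in $C_{qs}$ lies in $C_q$.*

Thus $S$ has a perfect $t$-strategy exactly when some algebra of type $t$ contains projective measurements with $e^i_ae^j_b=0$ on $L$.

# 3 Constructing three-question games from synchronous games

In this section we prove the main result.

**Theorem 3.1.** *From the table of a synchronous game $S$ one can compute, in polynomial time, a monogamy-of-entanglement game $G_S$ with three uniformly distributed questions and rational POVMs, such that $\omega_c(G_S)\le 1/6$ and the following hold.*

1. *$\omega_c(G_S)=1/6$ if and only if $S$ has a perfect $qc$-strategy.*
2. *$\omega^*(G_S)=1/6$ if and only if $S$ has a perfect $qa$-strategy.*
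3. *Some tensor product strategy, of finite or infinite dimension, wins with probability $1/6$ if and only if $S$ has a perfect $q$-strategy.*

The reduction has two stages. Section 3.1 packs the $n$ measurements of a strategy for $S$ into three measurements tied by one linear relation. Section 3.2 builds a referee who tests that relation.

## 3.1 Synchronous games and three measurements

Consider projective measurements $\{E_{i,a}\}$, $\{1-Q,Q\}$ and $\{F_{j,b}\}$, the first and last indexed by $[n]\times[k]$. Put
$$E_i=\sum_aE_{i,a},\quad F_j=\sum_bF_{j,b},\quad z_j=nj+1,\quad X=\sum_i ni\,E_i,\quad Z=\sum_jz_jF_j .$$
Call these measurements an *$S$-triple* if
$$X+nQ=Z\qquad\text{and}\qquad E_{i,a}F_{j,b}=0\ \text{ for all }((i,a),(j,b))\in L. \tag{1}$$

**Lemma 3.2.** *For $t\in\{q,qa,qc\}$, the game $S$ has a perfect $t$-strategy if and only if some tracial algebra of type $t$ contains an $S$-triple.*

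The linear relation forces $E_i$, $Q$ and $F_j$ to generate a copy of the $n\times n$ matrices, whose matrix units let us compare measurements stored in different blocks. The underlying calculation is the classical one for the spectrum of a rank-one perturbation. Linear relations among projections were used to prove non-closure in [DPP19].

*Proof.* Define $\gamma_1,\dots,\gamma_n$ by the partial fraction expansion
$$\prod_j\frac{z-z_j}{z-nj}=1-\sum_i\frac{n\gamma_i}{z-ni}.$$
Taking residues gives $n\gamma_i=\prod_{j\ne i}\big(1-\frac1{n(i-j)}\big)>0$. Expanding at infinity gives $\sum_i\gamma_i=1$. Setting $z=z_j$ gives
$$\sum_i\frac{n\gamma_i}{z_j-ni}=1\qquad(j\in[n]). \tag{2}$$
The coefficient matrix of (2) is a Cauchy matrix and hence invertible.

Let $v=\sum_i\sqrt{\gamma_i}\,e_i\in\mathbb C^n$. Let $f_j$ be the normalization of the vector with entries $\sqrt{\gamma_i}/(z_j-ni)$. By (2), $f_j$ is an eigenvector of $\operatorname{diag}(ni)+nvv^*$ with eigenvalue $z_j$. So the $f_j$ form an orthonormal basis, and all their entries are nonzero.

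Given a perfect strategy $\{e^i_a\}$, the operators
$$E_{i,a}=e_ie_i^*\otimes e^i_a,\qquad Q=vv^*\otimes1,\qquad F_{j,b}=f_jf_j^*\otimes e^j_b$$
form an $S$-triple of the same type.

Conversely, let an $S$-triple in $(M,\tau)$ be given, so that $X\le Z\le X+n$. Write $E_{\ge j}=\sum_{i\ge j}E_i$, and similarly for other partial sums. A unit vector in the ranges of both $E_{\ge j}$ and $F_{<j}$ would give $nj\le n(j-1)+1$. One in the ranges of both $F_{\ge j}$ and $E_{<j}$ would give $nj+1\le nj$. Both are impossible.

The traces of two projections whose ranges intersect trivially sum to at most $1$. Hence $\tau(E_{\ge j})=\tau(F_{\ge j})$ for all $j$, and so $\tau(E_j)=\tau(F_j)$. Taking the trace of $X+nQ=Z$ now gives $\tau(Q)=1/n$.

Multiplying the same relation by $F_j$ gives
$$F_j=n(z_j-X)^{-1}QF_j. \tag{3}$$
So $QF_j$ is injective on the range of $F_j$. By polar decomposition, its range projection is a subprojection of $Q$ with trace $\tau(F_j)$. Thus $\tau(F_j)\le1/n$, and equality holds because $\sum_jF_j=1$. The range projection of $QF_j$ is therefore $Q$.

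Multiplying (3) on the left by $Q$ and using this last fact, we obtain
$$\sum_i\frac{n\,QE_iQ}{z_j-ni}=Q\qquad(j\in[n]).$$
Comparison with (2) yields $QE_iQ=\gamma_iQ$.

Define $U_i=\gamma_i^{-1/2}E_iQ$ and $V_j=\sum_if_j(i)U_i$. Then
$$U_i^*U_i=V_j^*V_j=Q,\qquad U_i^*V_j=f_j(i)Q.$$
Clearly $U_iU_i^*\le E_i$. Since $V_j$ is a nonzero multiple of $(z_j-X)^{-1}Q$, equation (3) gives $V_jV_j^*\ge F_j$. All these projections have trace $1/n$, so both inequalities are equalities.

It follows that $g^i_a=U_i^*E_{i,a}U_i$ and $h^j_b=V_j^*F_{j,b}V_j$ define projective measurements in $QMQ$, and
$$f_j(i)\,g^i_ah^j_b=U_i^*E_{i,a}F_{j,b}V_j .$$
Hence $g^i_ah^j_b=0$ on $L$. Taking $i=j$ gives $g^i_a=g^i_ah^i_a=h^i_a$. The unital embedding $y\mapsto\sum_iU_iyU_i^*$ of $QMQ$ in $M$ then carries $\{g^i_a\}$ to a perfect strategy of type $t$. ∎

## 3.2 Three measurements and monogamy-of-entanglement games

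Let $\Gamma_1=\Gamma_3=[n]\times[k]$, $\Gamma_2=\{0,1\}$, and $\Delta=\{(x,\alpha):x\in[3],\ \alpha\in\Gamma_x\}$. The coefficients of $X+nQ-Z$ are
$$c_{1,(i,a)}=ni,\qquad c_{2,\beta}=n\beta,\qquad c_{3,(j,b)}=-z_j .$$
For a family of vectors $\psi=(\psi_\mu)_{\mu\in\Delta}$, put $\psi_x=\sum_{\alpha}\psi_{x,\alpha}$ and $\|\psi\|^2=\sum_\mu\|\psi_\mu\|^2$, and define
$$\Phi(\psi)=\sum_{x<y}\|\psi_x-\psi_y\|^2+\Big\|\sum_\mu c_\mu\psi_\mu\Big\|^2+\operatorname{Re}\sum_{(\alpha,\beta)\in L}\langle\psi_{1,\alpha},\psi_{3,\beta}\rangle .$$
Then $\Phi(\psi)=\sum_{\mu,\nu}W_{\mu\nu}\langle\psi_\mu,\psi_\nu\rangle$ for a real symmetric matrix $W$ with entries in $\frac12\mathbb Z$.

Call a synchronous three-question correlation $p$ *good* if its answers to each question $x$ lie in $\Gamma_x$ and $\sum_{\mu,\nu}W_{\mu\nu}\,p(\mu,\nu)=0$. Here $p((x,\alpha),(y,\beta))$ means $p(\alpha,\beta|x,y)$. In a tracial representation of $p$, this sum equals
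$$\tau\big((X+nQ-Z)^2\big)+\sum_{(\alpha,\beta)\in L}\tau(E_\alpha F_\beta).$$
Every term is nonnegative, and all vanish exactly when (1) holds. By Theorem 2.2 and Lemma 3.2,
$$S\text{ has a perfect }t\text{-strategy}\iff C_t\text{ contains a good correlation.} \tag{4}$$

We encode $W$ in the inner products of the referee's vectors. Let $\kappa=\lceil\max_\mu\sum_\nu|W_{\mu\nu}|\rceil\ge1$. The matrix $\kappa 1-W$ is diagonally dominant with entries in $\frac12\mathbb Z$. It is therefore a sum $\sum_\ell g_\ell g_\ell^*$ of polynomially many terms, each $g_\ell$ having the form $e_\mu/2$ or $(e_\mu\pm e_\nu)/2$. The rational vectors $r_\mu=(g_\ell(\mu))_\ell$ satisfy
$$\langle r_\mu,r_\nu\rangle=\kappa\delta_{\mu\nu}-W_{\mu\nu},\qquad\Big\|\sum_\mu r_\mu r_\mu^*\Big\|=\|\kappa1-W\|\le2\kappa .$$

**The game $G_S$** has uniform questions $x\in[3]$, the operators
$$R(\alpha|x)=\frac{r_{x,\alpha}r_{x,\alpha}^*}{2\kappa}\qquad(\alpha\in\Gamma_x),$$
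and $60\kappa$ fillers. By construction, every family $\psi$ satisfies
$$\Big\|\sum_\mu r_\mu\otimes\psi_\mu\Big\|^2=\kappa\|\psi\|^2-\Phi(\psi). \tag{5}$$
For $\mu=(x,\alpha)$ we write $P_\mu=P^x_\alpha$.

**Lemma 3.3.** *Take any commuting measurement strategy for $G_S$, with state $w$. Put $\psi_\mu=(r_\mu^*\otimes P_\mu)w$ and $\varepsilon=\kappa(\kappa-\|\psi\|^2)$. Then*
$$\frac12\sum_{x<y}\|\psi_x-\psi_y\|^2\le\Phi(\psi)\le\varepsilon\qquad\text{and}\qquad\langle w,Tw\rangle\le\frac16-\frac{\varepsilon}{12\kappa^2}.$$

*Proof.* Since $\psi_\mu$ lies in the range of $P_\mu$,
$$\psi_{x,\alpha}=A^x_\alpha\psi_x=B^x_\alpha\psi_x. \tag{6}$$
The last term of $\Phi$ is therefore $\operatorname{Re}\langle\psi_1,\Pi\psi_3\rangle$, where $\Pi=\sum_{(\alpha,\beta)\in L}A^1_\alpha B^3_\beta$ is a projection. The first inequality follows from
$$\|\psi_1-\psi_3\|^2+2\operatorname{Re}\langle\psi_1,\Pi\psi_3\rangle=\|(1-\Pi)(\psi_1-\psi_3)\|^2+\|\Pi\psi_1\|^2+\|\Pi\psi_3\|^2\ge0 .$$

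Let $u=\sum_\mu r_\mu\otimes\psi_\mu$. We have $\langle w,u\rangle=\|\psi\|^2$, so (5) gives
$$\varepsilon=\Phi(\psi)+\|u-\kappa w\|^2. \tag{7}$$
This proves the second inequality.

It remains to control the fillers. Let $J_x=1-\sum_{\alpha\in\Gamma_x}A^x_\alpha$, so that $J_x\psi_x=0$. Since $J_x$ commutes with Bob's projections, the vectors $J_x\psi_{y,\beta}$ are mutually orthogonal for fixed $y$. Hence
$$\|(1\otimes J_x)u\|^2\le2\kappa\sum_\mu\|J_x\psi_\mu\|^2=2\kappa\sum_y\|J_x(\psi_y-\psi_x)\|^2\le4\kappa\,\Phi(\psi).$$
By (7) and the Cauchy–Schwarz inequality,
$$\kappa\|(1\otimes J_x)w\|\le\|u-\kappa w\|+\sqrt{4\kappa\Phi(\psi)}\le\sqrt{5\kappa\varepsilon}.$$
Each filler operator is at most $1/(60\kappa)$, so
$$6\kappa\langle w,Tw\rangle\le\|\psi\|^2+\frac1{30}\sum_x\|(1\otimes J_x)w\|^2\le\kappa-\frac\varepsilon\kappa+\frac\varepsilon{2\kappa}.\qquad∎$$

### Proof of Theorem 3.1

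Lemma 3.3 gives $\varepsilon\ge0$, and so $\omega_c(G_S)\le1/6$.

Take a sequence of strategies whose winning probabilities tend to $1/6$. The lemma gives $\Phi(\psi)\to0$, $\|\psi_x-\psi_y\|\to0$ and $\sum_x\|\psi_x\|^2=\|\psi\|^2\to\kappa$. Put $\varphi=\psi_1/\|\psi_1\|$. Pass to a subsequence along which the correlations $\langle\varphi,A^x_\alpha B^y_\beta\varphi\rangle$ converge to some $p$. By (6),
$$p(\mu,\nu)=\frac3\kappa\lim\langle\psi_\mu,\psi_\nu\rangle\qquad(\mu,\nu\in\Delta).$$
So $p$ has total mass $1$ on each $\Gamma_x\times\Gamma_y$. It is synchronous because $\psi_{x,\alpha}\perp\psi_{x,\beta}$ for $\alpha\ne\beta$, and it is good because $\Phi(\psi)\to0$.

The correlation $p$ always lies in $C_{qc}$, and it lies in $C_{qa}$ if the strategies are finite-dimensional tensor product strategies. If one tensor product strategy attains $1/6$, take the constant sequence. Then $p\in C_{qs}$, and so $p\in C_q$ by Theorem 2.2. By (4), this proves the three "only if" statements.

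Conversely, let $p\in C_t$ be good. Realize it by a vector $\varphi$ and projective measurements, exactly if $t\in\{q,qc\}$, and as a limit of finite-dimensional realizations if $t=qa$. Put $\psi_\mu=P_\mu\varphi$. Synchronicity gives $\|(A^x_\alpha-B^x_\alpha)\varphi\|\to0$, so $\langle\psi_\mu,\psi_\nu\rangle\to p(\mu,\nu)$. Hence $\|\psi\|^2\to3$ and $\Phi(\psi)\to0$.

Let $u=\sum_\mu r_\mu\otimes\psi_\mu$. Then
$$\|u\|^2=\sum_\mu\langle\psi_\mu,(r_\mu^*\otimes P_\mu)u\rangle\le\|\psi\|\sqrt{6\kappa\langle u,Tu\rangle}.$$
So the state $u/\|u\|$ wins with probability at least $\|u\|^2/(6\kappa\|\psi\|^2)$. By (5), this tends to $1/6$, and it equals $1/6$ when the realization is exact. ∎

### Implications and discussion of Theorem 3.1

**Corollary 3.4.** *The following hold for monogamy-of-entanglement games with three questions and rational data.*

1. *For some game, no tensor product strategy of any dimension attains $\omega^*$.*
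2. *No algorithm approximates $\omega^*(G)$ to within $\delta$, given $G$ and $\delta>0$.*
3. *Some game has $\omega^*(G)<\omega_c(G)$.*

*Proof.* For (1), [KPS18] gives a synchronous game with a perfect $qa$-strategy and no perfect $q$-strategy.

For (2), [JNVWY20] computably assigns to each Turing machine a synchronous game that has a perfect $q$-strategy if the machine halts and no perfect $qa$-strategy otherwise. An approximation algorithm would eventually certify every true inequality $\omega^*(G_S)<1/6$. It would thus enumerate the machines that do not halt, which is impossible.

For (3), the same work yields a synchronous game with a perfect $qc$-strategy and no perfect $qa$-strategy. ∎

All three statements fail for two questions, where $\omega=\omega^*=\omega_c$. This is the case $r=1$ of the next theorem.

# 4 Parallel repetition of monogamy-of-entanglement games

In Section 4.1 we remove the hypotheses of uniformity and projectivity from the repetition theorem of [JMRW16, Rus17]. In Section 4.2 we show that it does not extend to arbitrarily many questions.

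## 4.1 Strong parallel repetition for all games with two questions

**Theorem 4.1.** *If each of $G_1,\dots,G_r$ has two questions, then $\omega$, $\omega^*$ and $\omega_c$ all take the value $\prod_i\omega(G_i)$ on $G_1\times\dots\times G_r$.*

Bounding a sum of positive operators through its block Gram matrix goes back to Kittaneh and is the method of [TFKW13]; see also [NF26]. Here we keep operator weights on the blocks instead of replacing them by their norms. Related norm bounds are the subject of [BT26]. We know that paper only through the account in [ES26], so we cannot exclude overlap with this subsection.

**Lemma 4.2.** *If $P,Q\ge0$ and $P+Q\le1$, then $P^{1/2}Q^{1/2}=(1-P)^{1/2}C(1-Q)^{1/2}$ for some contraction $C$.*

*Proof.* The row $V=(P^{1/2}\ \ Q^{1/2})$ is a contraction, so
$$1-V^*V=\begin{pmatrix}1-P&-P^{1/2}Q^{1/2}\\-Q^{1/2}P^{1/2}&1-Q\end{pmatrix}\ge0 .$$
The off-diagonal block of a positive matrix with diagonal blocks $D_1,D_2$ has the form $D_1^{1/2}CD_2^{1/2}$ with $\|C\|\le1$. ∎

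*Proof of Theorem 4.1.* Independent play gives the lower bound, so it suffices to bound $\omega_c$. Put $S_i(a|x)=\pi_i(x)R_i(a|x)/\omega(G_i)$. Then $S_i(a|0)+S_i(b|1)\le1$ for all $a,b$.

For $x,y\in\{0,1\}^r$ and an answer string $a$, let $S(a|x)=\bigotimes_iS_i(a_i|x_i)$ and
$$K_{xy}(a)=\bigotimes_i\begin{cases}S_i(a_i|x_i)&\text{if }y_i=x_i,\\1-S_i(a_i|x_i)&\text{if }y_i\ne x_i.\end{cases}$$
Then $\sum_yK_{xy}(a)=1$. Applying Lemma 4.2 in the coordinates where $x$ and $y$ differ gives contractions $C^{xy}_{ab}$ with
$$S(a|x)^{1/2}S(b|y)^{1/2}=K_{xy}(a)^{1/2}\,C^{xy}_{ab}\,K_{yx}(b)^{1/2}.$$

Given a strategy, define
$$V_x=\sum_aS(a|x)^{1/2}\otimes P^x_a,\qquad L_{xy}=\sum_aK_{xy}(a)^{1/2}\otimes P^x_a .$$
We have $\sum_yL_{xy}^2\le1$. By Lemma 2.1, $V_xV_y=L_{xy}C_{xy}L_{yx}$ for a contraction $C_{xy}$. So, for all vectors $\xi_x$,
$$\Big\|\sum_xV_x\xi_x\Big\|^2\le\sum_{x,y}\|L_{xy}\xi_x\|\,\|L_{yx}\xi_y\|\le\sum_{x,y}\|L_{xy}\xi_x\|^2\le\sum_x\|\xi_x\|^2 .$$
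Hence $\sum_xV_x^2\le1$. Since $T=\prod_i\omega(G_i)\sum_xV_x^2$, the theorem follows. ∎

## 4.2 No strong parallel repetition for general games

**Theorem 4.3.** *For every $d=16^j$ with $j\ge1$, there is a game $G$ with $\omega_c(G)\le2/d$ and $\omega(G^2)\ge\frac12d^{-7/4}$.*

For $j\ge4$, strong parallel repetition therefore fails for each of $\omega$, $\omega^*$ and $\omega_c$, by a factor of at least $d^{1/4}/8$. The idea is to build two games, each of whose questions indicates a good answer to the other.

Put $m=\sqrt d$. There are $d+1$ mutually unbiased bases of $\mathbb C^d$ [WF89]. Split $d$ of them into $m$ groups of $m$ bases, and let $\mathcal P_x$ be the set of $md$ vectors in group $x$.

- In $G_1$, the question $x\in[m]$ is uniform, and $R_1(p|x)=\bar p\bar p^{\,*}/m$ for $p\in\mathcal P_x$.
- In $G_2$, the question $y=(p_1,\dots,p_m)$ is uniform in $\mathcal P_1\times\dots\times\mathcal P_m$, and $R_2(x|y)=p_xp_x^*/(2\sqrt m)$ for $x\in[m]$. We add $d$ fillers.

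The second definition is valid because the Gram matrix of $p_1,\dots,p_m$ has absolute row sums at most $2$.

**Lemma 4.4.** *Both $\omega_c(G_1)$ and $\omega_c(G_2)$ are at most $2/d$.*

*Proof.* For $G_1$ we have $T=\frac1d\sum_xT_x$, where $T_x=\sum_p\bar p\bar p^{\,*}\otimes P^x_p$ is a projection. Lemma 2.1 gives $\|T_xT_{x'}\|\le1/m$ for $x\ne x'$. The norm of $\sum_xT_x$ equals that of the block matrix $(T_xT_{x'})_{x,x'}$, which is at most $2$.

For $G_2$, let $T_0$ be the part of $T$ without fillers. It suffices to prove $\|T_0\|\le1/d$. Put $N(p)=d\,pp^*-1$ and
$$D_A=\mathbb E_y\sum_xN(p_x)\otimes A^y_x=\sum_{i,j}e_ie_j^*\otimes a_{ij},\qquad T_A=\frac{1+D_A}{2d\sqrt m}.$$
Define $D_B$, $b_{ij}$ and $T_B$ in the same way for Bob. Then $T_0\le T_A$ and $T_0\le T_B$. Since $\mathbb E\,p_xp_x^*=1/d$, both $D_A$ and $D_B$ lie between $-1$ and $m$.

The spaces of traceless matrices diagonal in distinct mutually unbiased bases are orthogonal. So, for any matrix $Y$ with traceless part $Y_0$,
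$$\mathbb E_y\sum_x|\langle N(p_x),Y\rangle|^2=\frac{d^2}{md}\sum_x\sum_{p\in\mathcal P_x}|\langle p,Y_0p\rangle|^2\le m\|Y\|_2^2 .$$
By duality, $\|\mathbb E_y\sum_xg(y,x)N(p_x)\|_2^2\le m\,\mathbb E_y\sum_x|g(y,x)|^2$ for scalar $g$, and hence also for vector-valued $g$. Taking $g(y,x)=A^y_x\xi$ gives $\sum_{i,j}\|a_{ij}\xi\|^2\le m\|\xi\|^2$. The same holds for the $b_{ij}$.

The next step is the conditional overlap lemma of [ARS26]. The $a_{ij}$ commute with the $b_{jk}$, and $b_{jk}^*=b_{kj}$. For unit vectors $\eta=(\eta_i)$ and $\xi=(\xi_k)$, Cauchy–Schwarz gives
$$|\langle\eta,D_AD_B\xi\rangle|=\Big|\sum_{i,j,k}\langle b_{kj}\eta_i,a_{ij}\xi_k\rangle\Big|\le m .$$
Thus $\|(1+D_A)(1+D_B)\|\le1+3m\le4m$, and $\|T_AT_B\|\le1/d^2$.

Finally, $T_0^{1/2}=CT_A^{1/2}=T_B^{1/2}C'$ for contractions $C,C'$. So $\|T_0\|^2\le\|T_A^{1/2}T_B^{1/2}\|^2$. The right side is the spectral radius of $T_AT_B$, which is at most $1/d^2$. ∎

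*Proof of Theorem 4.3.* Let $G$ have referee space $\mathbb C^d\oplus\mathbb C^d$ and question $(x,y)$, with $x$ and $y$ independent. Its answer set is the disjoint union of those of $G_1$ and $G_2$, with operators $R_1(\cdot|x)\oplus0$ and $0\oplus R_2(\cdot|y)$.

Every operator $T$ for $G$ is block diagonal, and its $i$-th block is dominated by an average of such operators for $G_i$. So $\omega_c(G)\le2/d$.

In $G^2$, the players maximally entangle the first summand of the first referee register with the second summand of the second. They keep no quantum system. Let $x$ come from the first question and $y=(p_1,\dots,p_m)$ from the second. They answer $p_x$ in the first game and $x$ in the second, and win with probability
$$\frac1m\cdot\frac1{2\sqrt m}\cdot\frac1d=\frac12d^{-7/4}.\qquad∎$$

# 5 Comparing standard quantum and unentangled strategies

In this section we determine how large the quantum advantage can be, and then give two small games that exhibit one.

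## 5.1 A square-root bound

**Theorem 5.1.** *Every monogamy-of-entanglement game satisfies $\omega^*(G)\le\sqrt{\omega(G)}$. For every $k\ge3$ there is a game with*
$$\omega^*(G)\ge\frac1{2k}\qquad\text{and}\qquad\omega(G)\le\frac{12\lceil\ln k\rceil^2}{k^2}.$$

For the upper bound we test an optimal state against a product vector of largest overlap. The same device is used for de Finetti theorems in [JWX26].

*Proof.* Fix measurements on finite-dimensional spaces $\mathcal U$ and $\mathcal V$, and let $w$ be an eigenvector of $T$ with eigenvalue $\|T\|$. For $r\in\mathcal R$, regard $(r^*\otimes1)w\in\mathcal U\otimes\mathcal V$ as a matrix $\xi(r)$. The eigenvalue equation becomes
$$\|T\|\,\xi(r)=\sum_x\pi(x)\sum_aA^x_a\,\xi\big(R(a|x)r\big)\,(B^x_a)^{\mathsf T}.$$
Choose a unit vector $r$ that maximizes the spectral norm $\|\xi(r)\|$. The inner sum is block diagonal, so its norm is at most $\|\xi(r)\|\max_a\|R(a|x)r\|$. Using $R(a|x)^2\le R(a|x)$ and concavity of the square root,
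$$\|T\|\le\sum_x\pi(x)\max_a\langle r,R(a|x)r\rangle^{1/2}\le\sqrt{\omega(G)} .$$

For the second statement, let $\mathcal R$ be the space of traceless $k\times k$ matrices, and put $t=\lceil\ln k\rceil$. A question is an orthonormal basis $x=(x_1,\dots,x_k)$ of $\mathbb C^k$. By Carathéodory's theorem, some finitely supported $\pi$ agrees with Haar measure on all polynomials of degree at most $4t$ in the entries and their conjugates.

Put $r^x_a=x_ax_a^*-1/k\in\mathcal R$ and $R(a|x)=r^x_a(r^x_a)^*$, viewing $r^x_a$ as a vector. The $r^x_a$ are projections onto $\mathcal R$ of orthonormal vectors, so $\sum_aR(a|x)\le1$. Add $k^2$ fillers.

Let $Y\in\mathcal R$ have $\|Y\|_2=1$. The moment $\mathbb E|\langle x_a,Yx_a\rangle|^{2t}$ is a sum over permutations of $2t$ symbols, divided by $k(k+1)\cdots(k+2t-1)$. Each summand is a product, over cycles, of traces of words in $Y$ and $Y^*$. Such a trace vanishes for length one and has modulus at most $1$ otherwise. Therefore
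$$\mathbb E\max_a|\langle x_a,Yx_a\rangle|^2\le\Big(\frac{k\,(2t)!}{k^{2t}}\Big)^{1/t}\le\frac{4et^2}{k^2},$$
and $\omega(G)\le(4et^2+1)/k^2\le12t^2/k^2$.

For the quantum strategy, identify $\mathbb C^k\otimes\mathbb C^k$ with the $k\times k$ matrices. Alice measures in the basis $x$ and Bob in its conjugate, so $P^x_a$ projects onto $x_ax_a^*$. Take $w=(k^2-1)^{-1/2}\sum_\ell Y_\ell\otimes Y_\ell$, where $\{Y_\ell\}$ is a Hermitian orthonormal basis of $\mathcal R$. On every question they win with probability
$$\sum_a\frac{\|r^x_a\|^4}{k^2-1}=\frac{k-1}{k(k+1)}\ge\frac1{2k}.\qquad∎$$

## 5.2 Examples: quantum advantage with a qubit referee

Let $\zeta=e^{2\pi i/3}$, let $E_{ij}$ be the $2\times2$ matrix units, and put $M_x=\zeta^xE_{10}+\zeta^{-x}E_{01}$ for $x\in\{0,1,2\}$. A sum $\sum_x\pm\zeta^x$ has modulus $0$ or $2$.

In both examples, Alice measures the observable $M_x$ on question $x$, and Bob measures $M_x^{\mathsf T}$. Identify their joint space with the $2\times2$ matrices. Then $P^x_++P^x_-$ acts by $Y\mapsto(Y+M_xYM_x)/2$, and $P^x_+-P^x_-$ acts by $Y\mapsto(M_xY+YM_x)/2$. Compressing to the orthonormal vectors $e_0\otimes1/\sqrt2$ and $e_1\otimes E_{01}$ gives
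$$\sum_x1\otimes(P^x_++P^x_-)\mapsto\begin{pmatrix}3&0\\0&3/2\end{pmatrix},\qquad\sum_xM_x\otimes(P^x_+-P^x_-)\mapsto\frac3{\sqrt2}\begin{pmatrix}0&1\\1&0\end{pmatrix}. \tag{8}$$

**Example 5.2 (three questions, four answers).** Let $\pi$ be uniform and
$$R(\pm|x)=\tfrac12E_{00}+\tfrac1{18}E_{11}\pm\tfrac16M_x,$$
with two fillers, each equal to $\frac49E_{11}$. A deterministic strategy with $\ell$ non-filler answers has the operator
$$\frac16\begin{pmatrix}\ell&\bar z/3\\z/3&(24-7\ell)/9\end{pmatrix},$$
where $z$ is a signed sum of $\ell$ distinct powers of $\zeta$. For $\ell\le2$, absolute row sums bound its norm by $4/9$. The optimum is therefore at $\ell=3$ and $|z|=2$.

By (8), the quantum operator $T$ compresses to $\frac16\left(\begin{smallmatrix}3&1/\sqrt2\\1/\sqrt2&1/6\end{smallmatrix}\right)$, which has rank one. Hence
$$\omega(G)=\frac{5+2\sqrt5}{18}<0.527<\frac{19}{36}\le\omega^*(G).$$

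**Example 5.3 (four questions, two answers, projective).** Each $x\in\{0,1,2\}$ has probability $1/10$ and measurement $(1\pm M_x)/2$. A fourth question has probability $7/10$ and measurement $\{E_{00},E_{11}\}$.

For a deterministic strategy, the averaged Bloch vector has length at most $\sqrt{7^2+2^2}/10$, and this length is attained. The quantum players always choose $E_{00}$ on the fourth question, so $T$ compresses to $\frac1{20}\left(\begin{smallmatrix}17&3/\sqrt2\\3/\sqrt2&3/2\end{smallmatrix}\right)$. Hence
$$\omega(G)=\frac{10+\sqrt{53}}{20}<0.8641<\frac{37+\sqrt{1033}}{80}\le\omega^*(G).$$

## 5.3 Synopsis

Each entry states whether the property holds for all games with the given number of questions.

| Questions | $\omega=\omega^*$ | $\omega^*=\omega_c$ | $\omega^*$ attained | $\omega^*$ computable | Strong parallel repetition |
|---|---|---|---|---|---|
| 2 | yes | yes | yes | yes | yes |
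| 3 | no | no | no | no | ? |
| unrestricted | no | no | no | no | no |

# 6 Conclusions and open problems

With two questions, deterministic strategies are optimal, even under parallel repetition. With three, the quantum value is uncomputable. Our reduction uses POVMs and lets both the answer set and the referee's dimension grow. It does not give hardness at a fixed precision.

**Question 6.1.** Is there a quantum advantage with three questions and at most three answers? By Examples 5.2 and 5.3, these are the only alphabet sizes left undecided.

**Question 6.2.** Does strong parallel repetition hold for three questions?

**Question 6.3.** Does uncomputability persist for projective referees, or at a fixed precision?

# References

[Ant26] *The anticommuting candidate for unclonable encryption is insecure.* arXiv:2612.27196.

[ARS26] P. Ananth, S. Ragavan, A. Sahai. *Unconditional unclonable encryption.* arXiv:2607.21551.

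[BT26] S. Beigi, M. Tomamichel. *Norm bounds on sums of positive operators with applications to monogamy games and quantum key distribution.* arXiv:2611.05943.

[DPP19] K. Dykema, V. Paulsen, J. Prakash. *Non-closure of the set of quantum correlations via graphs.* Comm. Math. Phys. 365, 2019.

[ES26] L. Escolà-Farràs, F. Speelman. *Sharp error tolerance of the monogamy-of-entanglement game.* arXiv:2611.09504.

[JMRW16] N. Johnston, R. Mittal, V. Russo, J. Watrous. *Extended non-local games and monogamy-of-entanglement games.* Proc. R. Soc. A 472, 2016.

[JNVWY20] Z. Ji, A. Natarajan, T. Vidick, J. Wright, H. Yuen. *MIP\* = RE.* arXiv:2001.04383.

[JWX26] F. G. Jeronimo, P. Wu, H. Xu. *Optimal quantum de Finetti theorems via argmax rounding.* Preprint, 2026.

[KPS18] S.-J. Kim, V. Paulsen, C. Schafhauser. *A synchronous game for binary constraint systems.* J. Math. Phys. 59, 2018. arXiv:1707.01016.

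[NF26] E. C. Naig, S. A. Fenner. *Parallel repetition in the two-player quantum cloning game.* arXiv:2608.00930.

[PSSTW16] V. Paulsen, S. Severini, D. Stahlke, I. Todorov, A. Winter. *Estimating quantum chromatic numbers.* J. Funct. Anal. 270, 2016.

[Rus17] V. Russo. *Extended nonlocal games.* PhD thesis, University of Waterloo, 2017. arXiv:1704.07375.

[Slo19] W. Slofstra. *The set of quantum correlations is not closed.* Forum Math. Pi 7, 2019.

[TFKW13] M. Tomamichel, S. Fehr, J. Kaniewski, S. Wehner. *A monogamy-of-entanglement game with applications to device-independent quantum cryptography.* New J. Phys. 15, 2013.

[WF89] W. Wootters, B. Fields. *Optimal state-determination by mutually unbiased measurements.* Ann. Phys. 191, 1989.
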